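\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\begin{document}

\title{Free Bessel laws without Tannakian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica, Belinschi, Capitaine and Collins stating that the truncated characters of the quantum reflection groups are asymptotically free Bessel. The proof uses neither Tannakian duality nor the Weingarten formula. Each crossing partition is ruled out by one explicit representation, coming from a free product of cyclic groups, and the moments are then obtained by positivity, with an explicit error term.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a direct proof of the quantum group model for the free Bessel laws, found by Banica, Belinschi, Capitaine and Collins in \cite{bbcc}.

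Let $s\geq1$ be an integer, let $w=e^{2\pi i/s}$, and let $t\in(0,1]$. Take free variables $\alpha_1,\ldots,\alpha_s$, all of them free Poisson of parameter $t/s$. The modified free Bessel law $\tilde\pi_{st}$ is the $*$-distribution of:
$$\alpha=\sum_{l=1}^sw^l\alpha_l$$

On the quantum group side we have the algebra $A_h^s(n)$, a free version of the algebra of functions on $H_n^s=\mathbb Z_s\wr S_n$. It has generators $u_{ij}$ and a Haar state $h$, and its truncated characters are:
$$\chi_t=\sum_{i=1}^{\lfloor tn\rfloor}u_{ii}$$

The result to be proved is Theorem 12.1 in \cite{bbcc}.

\begin{maintheorem}
For any $s\geq1$ and $t\in(0,1]$, the $*$-moments of $\chi_t\in A_h^s(n)$ converge to those of $\tilde\pi_{st}$, as $n\to\infty$.
\end{maintheorem}

The original proof computes the tensor category of $A_h^s(n)$ by Woronowicz's Tannakian duality \cite{w2}, passing through three auxiliary algebras, and then applies the Weingarten formula, as in \cite{bc}. The first part was reworked by Banica and Vergnioux \cite{bv}, and the duality itself has a shorter proof, due to Malacarne \cite{ma}. Lemeux and Tarrago \cite{lt} treat general free wreath products, and Fima and Troupel \cite{ft} express the Haar state of these in terms of that of Wang's quantum permutation group $S_n^+$ \cite{wa}.

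All the proofs that we know depend on Tannakian duality, at least for $S_n^+$. Its role is to show that there are no fixed vectors besides those coming from noncrossing partitions. Here we proceed differently, in two steps:
\begin{enumerate}
\item Fixed vectors. Given a partition, attach to each block $B$ a generator of order $|B|$, and read the points from left to right. The resulting word is nontrivial in the free product as soon as two blocks cross. A sum over roots of unity shows that it must be trivial if the partition occurs in a fixed vector.

\item Moments. A moment of $\chi_t$ is a sum of diagonal entries of a projection. These entries have obvious lower bounds, which already add up to almost the whole trace. So the bounds are almost equalities, and there is no Gram matrix to invert.
\end{enumerate}

The only result on quantum groups that we use is the existence of the Haar state, which is needed in order to state the theorem. In particular, nothing is assumed about $S_n^+$, which is the case $s=1$.

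Several ingredients come from earlier work. The representations in (1) are, up to scalar factors, those of the group dual subgroups of $S_n^+$, classified by Bichon \cite{bi}. K\"ostler and Speicher \cite{ks} used representations of this kind, with $2\times2$ blocks, to deduce freeness from quantum exchangeability. Raum and Weber \cite{rw} encode partitions by words in free products of copies of $\mathbb Z_2$. McCarthy \cite{mc} computes Haar integrals of low degree by elementary means. Closest to (1) is section 6 of Banica's paper \cite{ba}, which shows, using classification results, that $S_n^+$ is generated by its group dual subgroups, and asks for a direct argument. What appears to be new here is the choice of the block sizes as orders of the generators, which isolates one partition at a time, together with the use of positivity in (2).

The proof occupies sections 1--3, which deal with the Haar state, the fixed vectors and the moments. In section 4 we deduce the corresponding statements for the law $\pi_{st}$ and for the finite group $H_n^s$.

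\section*{0. Notations}

We write $x^+=x$ and $x^-=x^*$, and we identify the signs $\pm$ with $\pm1$. An integer $k\geq1$ and a sequence of signs $e=(e_1,\ldots,e_k)$ are fixed throughout.
\begin{enumerate}
\item $\mathcal P(k)$ is the set of partitions of $\{1,\ldots,k\}$, and $|\sigma|$ is the number of blocks of $\sigma$. For a block $B$ we set $e(B)=\sum_{l\in B}e_l$.

\item Two distinct blocks $B,C$ cross if there are points $x<y<x'<y'$ with $x,x'$ in one of them and $y,y'$ in the other.

\item $\mathcal P_s(e)$ is the set of partitions all of whose blocks satisfy $s\mid e(B)$, and $NC_s(e)$ is the subset of those having no crossing blocks.

\item For a multi-index $i\in\{1,\ldots,n\}^k$, the partition $\ker i$ has $l,l'$ in the same block exactly when $i_l=i_{l'}$.

\item Vectors of $(\mathbb C^n)^{\otimes k}$ are regarded as functions of $i$. We set $\xi_\sigma(i)=1$ if $i$ is constant on each block of $\sigma$, and $\xi_\sigma(i)=0$ otherwise. Thus $\|\xi_\sigma\|^2=n^{|\sigma|}$.
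\end{enumerate}

\section{The Haar state}

We begin with the definition of the algebra, from \cite{bbcc}.

\begin{definition}
A square matrix $v$ over a unital $C^*$-algebra is called admissible if $v$ and $\bar v=(v_{ij}^*)$ are unitary, and each $v_{ij}$ is normal, with $v_{ij}v_{ij}^*$ being a projection, equal to $v_{ij}^s$. The algebra $A=A_h^s(n)$ is the universal $C^*$-algebra generated by the entries of an admissible $n\times n$ matrix $u$.
\end{definition}

Since $u$ is unitary, the projections $p_{ij}=u_{ij}u_{ij}^*$ have sum $1$ along each row and each column, so they are pairwise orthogonal there. Also, $u_{ij}$ is a unitary of the corner $p_{ij}Ap_{ij}$, of order dividing $s$. Hence the product of two distinct entries of a row or of a column is $0$, with or without adjoints.

It follows that $x_{ij}=\sum_lu_{il}\otimes u_{lj}$ is normal, and that both $x_{ij}x_{ij}^*$ and $x_{ij}^s$ equal the projection $\sum_lp_{il}\otimes p_{lj}$. Each of the matrices $x,\bar x$ is a product of two unitaries. Thus $x$ is admissible, and we have a morphism $\Delta:A\to A\otimes A$ given by $\Delta(u_{ij})=x_{ij}$.

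By Woronowicz's theorem \cite{w1}, \cite{w3}, a unital $C^*$-algebra generated by the entries of a matrix $u$, with $u,\bar u$ unitary and with such a morphism $\Delta$, has a unique state $h$ satisfying:
$$({\rm id}\otimes h)\Delta=(h\otimes{\rm id})\Delta=h(\cdot)1$$

Consider now the following matrices, indexed by multi-indices:
$$U_{ij}=u_{i_1j_1}^{e_1}\ldots u_{i_kj_k}^{e_k},\qquad P_{ij}=h(U_{ij})$$

A vector $\xi\in(\mathbb C^n)^{\otimes k}$ is called fixed if, for any $i$:
\begin{equation}\label{fix}
\sum_jU_{ij}\,\xi(j)=\xi(i)1
\end{equation}

We denote by $F$ the space of fixed vectors. The next two propositions are standard, and we include their proofs.

\begin{proposition}\label{proj}
$P$ is the orthogonal projection onto $F$.
\end{proposition}

\begin{proof}
We have $\Delta(U_{il})=\sum_jU_{ij}\otimes U_{jl}$. By applying ${\rm id}\otimes h$ we see that the columns of $P$ are fixed. By applying $h$ to \eqref{fix} we see that $P\xi=\xi$ for $\xi\in F$. So $P$ is an idempotent with range $F$.

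The matrix $U$ is unitary, being a product of $k$ copies of $u$ or $\bar u$, placed on the successive tensor factors. Hence $P=({\rm id}\otimes h)U$ has norm at most $1$, and an idempotent of norm at most $1$ is an orthogonal projection.
\end{proof}

\begin{proposition}\label{easy}
We have $\xi_\sigma\in F$ for any $\sigma\in NC_s(e)$.
\end{proposition}

\begin{proof}
We must show that the sum of the $U_{ij}$, over all $j$ constant on the blocks of $\sigma$, equals $\xi_\sigma(i)1$. A noncrossing partition has a block which is an interval, say $B=\{c,\ldots,d\}$. Summing first over the common value $b$ of $j$ on this block produces the factor:
$$\sum_{b=1}^nu_{i_cb}^{e_c}\ldots u_{i_db}^{e_d}$$

This vanishes unless $i_c=\ldots=i_d$. If these indices are all equal to $a$, then $s\mid e(B)$ shows that the factor is $\sum_bp_{ab}=1$. So we can remove $B$, and conclude by induction on the number of blocks.
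\end{proof}

\section{Fixed vectors}

We prove here the converse of Proposition \ref{easy}. Since $k$ is fixed and $n\to\infty$, it is only needed for $n\geq k$.

By universality, the equation \eqref{fix} for a fixed vector remains true when $u$ is replaced by any admissible matrix. It is enough to choose these matrices well.

\begin{theorem}\label{span}
For $n\geq k$, the space $F$ is spanned by the vectors $\xi_\sigma$ with $\sigma\in NC_s(e)$.
\end{theorem}

\begin{proof}
Let $\xi\in F$. The permutation matrices are admissible, so $\xi(i)$ depends only on $\ker i$. Now $\xi_\sigma$ is the sum of the indicator functions of the sets $\{i\mid\ker i=\tau\}$, over all $\tau$ equal to or coarser than $\sigma$. This system is unitriangular, so we can write:
$$\xi=\sum_{\sigma\in\mathcal P(k)}c_\sigma\xi_\sigma$$

Fix $\tau$ with $c_\tau\neq0$. We must prove that $\tau\in NC_s(e)$.

{\bf Step 1.} We construct a linear form which detects $c_\tau$.

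Let $B_l$ be the block of $\tau$ containing $l$. As $k\leq n$, the blocks of $\tau$ can also be used as sets of row and column indices. Choose numbers $\omega_1,\ldots,\omega_k$ such that $a\mapsto\omega_a$ maps each block $B$ bijectively onto the $|B|$-th roots of unity, and set:
$$L(\eta)=\sum_{i_1\in B_1}\ldots\sum_{i_k\in B_k}\omega_{i_1}\ldots\omega_{i_k}\,\eta(i)$$

For any partition $\sigma$ we have:
$$L(\xi_\sigma)=\prod_{C\in\sigma}\ \sum_{a\in\bigcap_{l\in C}B_l}\omega_a^{|C|}$$

The sum corresponding to $C$ is empty unless $C$ is contained in a block $B$ of $\tau$. In that case it is the sum of the $|C|$-th powers of the $|B|$-th roots of unity, which is nonzero exactly when $C=B$. Thus $L(\xi_\sigma)\neq0$ exactly when $\sigma=\tau$, and we get $L(\xi)=c_\tau L(\xi_\tau)\neq0$.

{\bf Step 2.} For each block $B$ of $\tau$, take an $s$-th root of unity $z_B$, and a unitary $g_B$ satisfying $g_B^{|B|}=1$, with all these unitaries acting on the same nonzero Hilbert space. We claim that:
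\begin{equation}\label{word}
\Big(\prod_{B\in\tau}z_B^{e(B)}\Big)\,g_{B_1}\ldots g_{B_k}=1
\end{equation}

Write the spectral decomposition $g_B=\sum_\lambda\lambda E_B(\lambda)$, with $\lambda$ ranging over all the $|B|$-th roots of unity. Define a block-diagonal $n\times n$ matrix $v$ by $v_{aa}=1$ for $a>k$, and by:
$$v_{ab}=z_BE_B(\omega_a/\omega_b)\qquad(a,b\in B)$$

In the block $B$, each row and each column contains each $z_BE_B(\lambda)$ once. The $E_B(\lambda)$ are orthogonal projections with sum $1$, so $v$ is admissible. Moreover, the substitution $\lambda=\omega_a/\omega_b$ gives, for both signs:
$$\sum_{a\in B}\omega_av_{ab}^{\pm}=
\begin{cases}
\omega_b\,z_B^{\pm1}g_B&\mbox{if }b\in B\\
0&\mbox{if }b\notin B
\end{cases}$$

Now write \eqref{fix} with $v$ in place of $u$, multiply by $\omega_{i_1}\ldots\omega_{i_k}$, and sum over $i_1\in B_1,\ldots,i_k\in B_k$. We get:
\begin{eqnarray*}
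L(\xi)1
&=&\sum_j\Big(\sum_{a\in B_1}\omega_av_{aj_1}^{e_1}\Big)\ldots\Big(\sum_{a\in B_k}\omega_av_{aj_k}^{e_k}\Big)\xi(j)\\
&=&L(\xi)\Big(\prod_{B\in\tau}z_B^{e(B)}\Big)\,g_{B_1}\ldots g_{B_k}
\end{eqnarray*}

Since $L(\xi)\neq0$, this proves the claim.

{\bf Step 3.} We make two choices in \eqref{word}.

First, take all the unitaries equal to $1$, and take $z_B=w$ for one block $B$, the other roots being $1$. We get $s\mid e(B)$. Thus $\tau\in\mathcal P_s(e)$.

Second, suppose that two blocks $B,C$ cross. Let $g_B,g_C$ be the standard generators of $\mathbb Z_{|B|}*\mathbb Z_{|C|}$, in the left regular representation, and take the other unitaries and all the roots equal to $1$. The left side of \eqref{word} is then a word with $|B|$ letters $g_B$ and $|C|$ letters $g_C$.

Because of the crossing, neither letter has all its occurrences next to each other. So the word is a nonempty alternating product of powers $g_B^a$ and $g_C^b$, with $0<a<|B|$ and $0<b<|C|$. It is therefore reduced, and different from $1$. This contradicts \eqref{word}, so $\tau$ is noncrossing.
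\end{proof}

For the basic crossing $\tau=\{\{1,3\},\{2,4\}\}$, the last argument says that $gg'gg'\neq1$ for the two generators $g,g'$ of $\mathbb Z_2*\mathbb Z_2$.

\section{Moments}

With $m=\lfloor tn\rfloor$, the moment that we want to compute is:
$$M=h(\chi_t^{e_1}\ldots\chi_t^{e_k})=\sum_{i\in\{1,\ldots,m\}^k}P_{ii}$$

Proposition \ref{easy} bounds each $P_{ii}$ from below, and Theorem \ref{span} bounds their total from above. This gives the following estimate.

\begin{proposition}\label{rate}
For $n\geq k$ we have
$$\Big|\,M-\sum_{\sigma\in NC_s(e)}t^{|\sigma|}\,\Big|\leq\frac{Dk^2}{n}$$
where $D=\#NC_s(e)$.
\end{proposition}

\begin{proof}
Set $b_i=n^{-|\ker i|}$ if $\ker i\in NC_s(e)$, and $b_i=0$ otherwise. We have $P_{ii}\geq b_i$ for any $i$. Indeed, $P$ is positive, and if $\sigma=\ker i$ belongs to $NC_s(e)$, then $P$ dominates the projection onto $\mathbb C\xi_\sigma$, whose $(i,i)$ entry is $n^{-|\sigma|}$.

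By counting the multi-indices having a given kernel, we get:
$$\beta(t):=\sum_{i\in\{1,\ldots,m\}^k}b_i=\sum_{\sigma\in NC_s(e)}\ \prod_{a=0}^{|\sigma|-1}\frac{\max(m-a,0)}{n}$$

Each product has at most $k$ factors, and these lie in $[0,t]$, within $k/n$ of $t$. Since $t\leq1$, it follows that:
\begin{equation}\label{beta}
0\leq\sum_{\sigma\in NC_s(e)}t^{|\sigma|}-\beta(t)\leq\frac{Dk^2}{n}
\end{equation}

On the other hand, ${\rm Tr}(P)=\dim F\leq D$ by Theorem \ref{span}. The numbers $P_{ii}-b_i$ are nonnegative, so their sum over $\{1,\ldots,m\}^k$ is at most their sum over all multi-indices. Together with \eqref{beta} at $t=1$, this gives:
$$0\leq M-\beta(t)\leq D-\beta(1)\leq\frac{Dk^2}{n}$$

Thus the two numbers in the statement lie in the same interval of length $Dk^2/n$.
\end{proof}

It remains to recognize the limit, which we do with free cumulants, as in \cite{bbcc}. We use the following facts, from Lectures 11 and 12 of \cite{ns}. A moment is the sum, over the noncrossing partitions, of the products of the cumulants of the blocks. The cumulants $\kappa_d$ are multilinear, and the mixed cumulants of free variables vanish. All the cumulants of a free Poisson variable are equal to its parameter.

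\begin{theorem}\label{main}
For any $s\geq1$ and $t\in(0,1]$, the $*$-moments of $\chi_t\in A_h^s(n)$ converge to those of $\tilde\pi_{st}$, as $n\to\infty$.
\end{theorem}

\begin{proof}
For any signs $\varepsilon_1,\ldots,\varepsilon_d$ we have:
$$\kappa_d(\alpha^{\varepsilon_1},\ldots,\alpha^{\varepsilon_d})
=\frac{t}{s}\sum_{l=1}^sw^{l(\varepsilon_1+\ldots+\varepsilon_d)}
=\begin{cases}
t&\mbox{if }s\mid\varepsilon_1+\ldots+\varepsilon_d\\
0&\mbox{otherwise}
\end{cases}$$

So the expectation of $\alpha^{e_1}\ldots\alpha^{e_k}$ is $\sum_{\sigma\in NC_s(e)}t^{|\sigma|}$. By Proposition \ref{rate}, this is the limit of $M$.
\end{proof}

At $t=1$ there is no error for $k\leq n$. Indeed, the forms $L$ show that the vectors $\xi_\sigma$ are linearly independent, so $M=\dim F=D$. The Tannakian method gives this equality for all $k$ as soon as $n\geq4$, see \cite{bbcc}, \cite{bv}. That fact is not part of the limit theorem, and we neither use nor reprove it.

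\section{Related laws}

We end with two consequences of the above proof, both known from \cite{bbcc}. The first one concerns the free Bessel law itself, $\pi_{st}=\pi^{\boxtimes s-1}\boxtimes\pi^{\boxplus t}$, where $\pi$ is the free Poisson law of parameter $1$.

\begin{proposition}
The moments of $\chi_t^s$ converge to those of $\pi_{st}$.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, it is enough to show that $\alpha^s$ has the moments of $\pi_{st}$. The cumulant $\kappa_d(\alpha,\ldots,\alpha)$ is $t$ if $s\mid d$, and $0$ otherwise. So the moment series of $\alpha$ is $N(z)=1+\psi(z^s)$, where $1+\psi$ is the moment series of $\alpha^s$. The moment-cumulant relation $N=1+\sum_d\kappa_d(zN)^d$, see \cite{ns}, becomes:
$$\psi=\frac{ty}{1-y},\qquad y=z(1+\psi)^s$$

Solving for $z$, we find that $\psi$ has inverse $\psi^{-1}(z)=z/((t+z)(1+z)^s)$. The $S$ transform of $\alpha^s$ is therefore:
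$$S(z)=\frac{1+z}{z}\,\psi^{-1}(z)=\frac{1}{(1+z)^{s-1}(t+z)}$$

At $s=1$ this says that $\pi^{\boxplus t}$ has $S$ transform $1/(t+z)$. Since the $S$ transform is multiplicative under $\boxtimes$ \cite{vo}, the above function is the $S$ transform of $\pi_{st}$, and it determines the moments.
\end{proof}

The second one concerns the group $H_n^s$ of monomial matrices whose nonzero entries are $s$-th roots of unity. Let $\tilde p_{st}$ be the law of $\sum_lw^la_l$, where $a_1,\ldots,a_s$ are independent Poisson variables of parameter $t/s$.

\begin{theorem}
For the uniform measure on $H_n^s$, the $*$-moments of $\chi_t$ converge to those of $\tilde p_{st}$, as $n\to\infty$.
\end{theorem}

\begin{proof}
We repeat the proof with $u$ the matrix of coordinate functions on $H_n^s$, and $h$ the uniform average. Proposition \ref{proj} is unchanged. Since the coordinates commute, any block can be treated as an interval, so Proposition \ref{easy} holds for all $\sigma\in\mathcal P_s(e)$.

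In the proof of Theorem \ref{span} we keep only the permutation matrices, and the matrices $v$ with all $g_B=1$, which are diagonal. These belong to $H_n^s$, and they show that $F$ is spanned by the $\xi_\sigma$ with $\sigma\in\mathcal P_s(e)$. So Proposition \ref{rate} holds with $\mathcal P_s(e)$ in place of $NC_s(e)$.

Finally, the classical cumulants of a Poisson variable are all equal to its parameter. The computation in Theorem \ref{main}, done with classical cumulants and arbitrary partitions, shows that $\sum_{\sigma\in\mathcal P_s(e)}t^{|\sigma|}$ is the corresponding $*$-moment of $\tilde p_{st}$.
\end{proof}

\end{document}
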